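\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\pref[1]{(\ref{#1})}
\newcommand\from\colon
\newcommand\inv{{-1}}
\newcommand\bdy\partial
\newcommand\wt\widetilde
\newcommand\wh\widehat
\newcommand\Z{{\mathbb Z}}
\newcommand\Out{\mathsf{Out}}
\newcommand\Stab{\mathsf{Stab}}
\newcommand\MCG{\mathcal{MCG}}
\DeclareMathOperator\interior{int}

\title{Complementarity in geometric models:\\ A proof by mod~2 degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Handel and Mosher proved that an element of $\Out(F_n)$ which preserves the
complement of the surface in a geometric model also preserves the surface, and
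acts on it as a mapping class.

We give a short proof of the full statement. The deformation of maps of surfaces
in the original argument is replaced by the observation that a finite mod~2
relative cycle in a cover of the model is a union of compact covers of the surface.
\end{abstract}

A \emph{geometric model} is a 2-complex $X$ with fundamental group $F_n$, made by
gluing a compact surface $S$ to a finite graph $L$, the \emph{complementary
subgraph}. Such complexes arise from the geometric strata of Bestvina, Feighn and
Handel \cite{BFH}. Handel and Mosher study them in \cite{HM}, the first part of
their work on subgroups of $\Out(F_n)$. The two pieces of $X$ determine finite sets
$[\pi_1 S]$ and $[\pi_1 L]$ of conjugacy classes of subgroups of $F_n$, and one may
ask how the stabilizers of these two sets are related.

\paragraph{The complement determines the surface.}
The answer is Proposition~2.20 of \cite{HM}, which its authors single out among the
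new results of that paper. In it $L$ may be replaced by any subgraph that receives
the boundary of $S$.

\begin{proposition*}[Handel--Mosher; see Proposition~\ref{PropMain}]
Let $X$ be a geometric model, and let $K \subset L$ be a subgraph containing the
image of $\bdy S$. Every $\theta \in \Out(F_n)$ that fixes $[\pi_1 K]$ fixes
$[\pi_1 S]$. Its restriction to $\pi_1 S$ is a well-defined mapping class, and
restriction is a homomorphism $\Stab[\pi_1 K] \to \MCG(S)$.
\end{proposition*}

We prove this statement together with its topological form, Lemma~2.21 of
\cite{HM}. The surface may be nonorientable, its boundary may be glued on by
noninjective maps, and $L$ may touch its interior. No result of \cite{HM} is
assumed. We use neither train tracks nor the freeness of $\pi_1 X$.

\paragraph{The degree argument.}
Represent $\theta$ by a homotopy equivalence $h$ of the pair $(X,K)$. The mod~2
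fundamental class of $S$ is nonzero in $H_2(X,K)$, and so is its image under $h$.
This image comes from the cover of $X$ belonging to the subgroup $h_*(\pi_1 S)$. A
nonzero relative 2-cycle in that cover is a finite set of triangles closed under
adjacency, so it contains a finite cover of $S$. Thus $h_*(\pi_1 S)$ contains a
finite index subgroup of a conjugate of $\pi_1 S$. Since distinct conjugates of
$\pi_1 S$ have cyclic intersection, a few lines of algebra turn this into an
equality.

\paragraph{Earlier work.}
The proof in \cite{HM}, the only one we know in the literature, deforms $h$ on $S$
until its image avoids $L$. It first uses Stallings' transversality method and an
induction on innermost discs. It then makes the map simplicial, analyzes the loops
in the preimage of $K$, and engulfs that preimage in a collar of $\bdy S$ by regular
neighborhood theory. A theorem of Scott on invariant subgroups of free groups
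supplies surjectivity. All of these steps are eliminated here. Three ingredients
are kept from \cite{HM}: the Bass--Serre tree of the model (our
Lemma~\ref{LemmaTree} is a part of their Lemma~2.7, and is reproved below); the
choice of an $h$ that preserves $K$; and the Dehn--Nielsen--Baer theorem, which is
needed already to regard $\MCG(S)$ as a subgroup of $\Out(\pi_1 S)$.

Closely related statements belong to JSJ theory, where $\pi_1 S$ would be called
quadratically hanging \cite[Section~5]{GL}. Finite index conclusions resembling
Lemma~\ref{LemmaDegree} occur in the study of boundary-preserving maps by Perin
\cite{Perin} and by Guirardel, Levitt and Sklinos \cite{GLS}. Those arguments rest
on the theorem that small splittings of a surface group relative to the boundary
are dual to curve systems \cite[Proposition~5.4]{GL}, which we do not need. Other
invariance properties of the surfaces in geometric models are proved in \cite{BQW}.

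The lifting trick in our proof is classical. It is the usual way to show that a map
of nonzero degree between closed manifolds has image of finite index on $\pi_1$;
see \cite{Epstein:degree}. The cycle computation is likewise the standard one for a
triangulated manifold. Our contribution is to apply them to the pair $(X,K)$.

\bigskip
\noindent\textbf{Description of the contents.}
Section~\ref{SectionPrelim} fixes the setting, states the textbook facts that we
quote, and reads off three properties of $X$ from its Bass--Serre tree.
Section~\ref{SectionMain} contains the degree argument and the proof of the
proposition.

\tableofcontents

\section{Preliminaries: Surfaces glued to graphs}
\label{SectionPrelim}

\subsection{Geometric models and their subgroup systems}

We retain only the way in which a geometric model is glued together.

\begin{definition}\label{DefModel}
A \emph{model} is a connected space $X = L \cup_\alpha S$ formed from the following
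data:
\begin{enumerate}
\item a compact connected surface $S$ with $\bdy S \ne \emptyset$ and $\chi(S)<0$,
and a finite, possibly empty, set $P \subset \interior(S)$;
\item a finite graph $L$, not necessarily connected;
\item a map $\alpha \from \bdy S \cup P \to L$ that is homotopically nontrivial on
each component of $\bdy S$.
\end{enumerate}
We write $j \from S \to X$ for the natural map and $\Gamma$ for $\pi_1 X$.
\end{definition}

Triangulate $S$ so that the points of $P$ are vertices, and subdivide $L$ so that
$\alpha$ takes vertices to vertices. Then $X$ is a CW complex. Its cells are those
of $L$ and the simplices of $S$ not contained in $\bdy S \cup P$.

\subparagraph{Geometric models are models.}
In Definitions~2.1, 2.4 and~2.6 of \cite{HM} one starts from a marked graph $G$ and
a stratum $H_r = G_r \setminus G_{r-1}$. All boundary circles of $S$ except one,
$\bdy_0 S$, are glued to $G_{r-1}$ along homotopically nontrivial loops. The result
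contains $G_r$ as a deformation retract, and $X$ is obtained by adding the remaining
edges of $G$. The complementary subgraph $L$ consists of the circle $\bdy_0 S$ and
the edges of $G$ outside $H_r$. This is Definition~\ref{DefModel} with
$\Gamma = F_n$, where $P = L \cap \interior(S)$ is the set of ``attaching points'',
and $\alpha$ is the inclusion on $\bdy_0 S \cup P$ and the given gluing map on the
other boundary circles.

\subparagraph{Subgroup systems.}
Throughout, $K$ is a subgraph of $L$ containing $j(\bdy S)$. The fundamental groups
of its noncontractible components give a finite set $[\pi_1 K]$ of conjugacy classes
of subgroups of $\Gamma$. Its stabilizer in $\Out(\Gamma)$ is $\Stab[\pi_1 K]$. An
element of $\Gamma$ is \emph{carried by $K$} if it lies in a subgroup whose
conjugacy class belongs to $[\pi_1 K]$. We put $\Sigma = j_*(\pi_1 S)$ and write
$[\pi_1 S]$ for the conjugacy class of $\Sigma$.

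\subsection{Peripheral elements and mapping classes}
\label{SectionPeripheral}

The group $\pi_1 S$ is free of rank $\ge 2$, so its finite index subgroups are not
cyclic. A nontrivial element of $\pi_1 S$ is \emph{peripheral} if it preserves a
boundary line of the universal cover $\wt S$. The stabilizer of such a line is
infinite cyclic, and we call its two generators \emph{boundary elements}. They
represent a circle of $\bdy S$ with its two orientations.

Give $S$ a hyperbolic metric with geodesic boundary. A nontrivial element of
$\pi_1 S$ preserves exactly one complete geodesic of $\wt S$, and its nontrivial
powers preserve the same one. Hence:
\begin{itemize}
\item a nontrivial element preserves at most one boundary line;
\item the boundary elements are exactly the peripheral elements that are not proper
powers in $\pi_1 S$.
\end{itemize}

Let $\MCG(S)$ be the group of isotopy classes of all homeomorphisms of $S$. As in
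\cite{HM}, we identify it with a subgroup of $\Out(\pi_1 S)$ by the following fact.

\begin{fact}[Dehn--Nielsen--Baer]\label{FactDNB}
The natural map $\MCG(S) \to \Out(\pi_1 S)$ is injective. Its image consists of the
classes of those automorphisms that permute the set of boundary elements. \qed
\end{fact}

See \cite[Theorem~8.8]{FM} for orientable surfaces, and \cite[Section~3]{Fujiwara}
and \cite{Epstein:curves} for the general case.

\subsection{The Bass--Serre tree of a model}

\begin{fact}[{\cite{ScottWall}; \cite[Section~1.B]{Hatcher}}]\label{FactGraphOfSpaces}
Consider a connected graph of spaces whose vertex and edge spaces are aspherical CW
complexes and whose attaching maps are $\pi_1$-injective. The total space is
aspherical, and each vertex space is $\pi_1$-injective in it. The components of the
preimages of the vertex and edge spaces in the universal cover are the vertices and
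edges of a tree, on which the deck group acts. \qed
\end{fact}

Insert the cylinder $(\bdy S \cup P) \times [0,1]$ between $S$ and $L$. This does
not change the homotopy type of $X$, and it produces a graph of spaces as in
Fact~\ref{FactGraphOfSpaces}. The vertex spaces are $S$ and the components of $L$,
and the edge spaces are the components of $\bdy S \cup P$. Therefore $X$ is
aspherical, $j_*$ identifies $\pi_1 S$ with $\Sigma$, and the components of $L$, and
hence those of $K$, are $\pi_1$-injective in $X$.

Every edge of the tree joins an \emph{$S$-vertex} to an \emph{$L$-vertex}. Let $v$
be an $S$-vertex with stabilizer $\Sigma$. The edges at $v$ correspond
$\Sigma$-equivariantly to the boundary lines of $\wt S$, which have infinite cyclic
stabilizers, and to the lifts of the points of $P$, which have trivial stabilizers.
By Section~\ref{SectionPeripheral}, no nontrivial element fixes two edges at $v$, or
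at any translate of $v$. Since a segment between two $L$-vertices passes through an
$S$-vertex, it follows that
\begin{description}
\item[$(*)$] a nontrivial element of $\Gamma$ fixes at most one $L$-vertex.
\end{description}

\begin{lemma}\label{LemmaTree}
For every model the following hold:
\begin{enumerate}
\item\label{ItemCyclic}
If $g \in \Gamma$ and $\Sigma \cap g\Sigma g^\inv$ is not cyclic, then
$g \in \Sigma$. In particular, $\Sigma$ is its own normalizer.
\item\label{ItemCarried}
A nontrivial element of $\Sigma$ is carried by $K$ if and only if it is peripheral.
\item\label{ItemDistinct}
Distinct noncontractible components of $K$ give distinct elements of $[\pi_1 K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \pref{ItemCyclic}, if $g \notin \Sigma$ then $\Sigma \cap g \Sigma g^\inv$ fixes
the nondegenerate segment $[v,gv]$. It therefore fixes an edge, and is cyclic.

For \pref{ItemCarried}, peripheral elements are carried by $K$ because
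$j(\bdy S) \subset K$. Conversely, a nontrivial element of $\Sigma$ carried by $K$
fixes both $v$ and an $L$-vertex. So it fixes an edge at $v$, and that edge must
correspond to a boundary line.

For \pref{ItemDistinct}, suppose two components of $K$ give the same class. Then
they contain homotopically nontrivial loops $c_1,c_2$ that are freely homotopic in
$X$. Choose one vertex of the tree over each component of $L$, and represent $c_i$
by an element $\gamma_i$ fixing the appropriate chosen vertex $w_i$. We have
$\gamma_2 = g \gamma_1 g^\inv$ for some $g$, and $(*)$ gives $gw_1 = w_2$. Thus
$w_1=w_2$ and $g$ fixes this vertex, which says that $c_1,c_2$ are freely homotopic
in the graph $L$. They therefore tighten to the same circuit. That circuit lies in
both components, so the components coincide.
\end{proof}

\section{Recovering the surface from its complement}
\label{SectionMain}

\begin{proposition}\label{PropMain}
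Let $X$ be a model, let $K \subset L$ be a subgraph containing $j(\bdy S)$, and let
$K'$ be the union of its noncontractible components. For each
$\theta \in \Stab[\pi_1 K]$ we have:
\begin{enumerate}
\item\label{ItemFixed}
$\theta$ has a representative $\Theta$ with $\Theta(\Sigma)=\Sigma$; that is,
$\theta$ fixes $[\pi_1 S]$.
\item\label{ItemMCG}
The class $\theta|_\Sigma \in \Out(\Sigma)$ of $\Theta|_\Sigma$ is independent of
the choice of such a $\Theta$, and it lies in $\MCG(S)$. The map
$\theta \mapsto \theta|_\Sigma$ is a homomorphism $\Stab[\pi_1 K] \to \MCG(S)$.
\item\label{ItemTopological}
There are a homotopy equivalence $h$ of the pair $(X,K')$ representing $\theta$, and
a homeomorphism $\Psi$ of $S$, such that $h \circ j$ is homotopic to $j \circ \Psi$.
\end{enumerate}
\end{proposition}

For a geometric model, items \pref{ItemFixed} and~\pref{ItemMCG} are
Proposition~2.20 of \cite{HM}, and item~\pref{ItemTopological} is Lemma~2.21 of
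\cite{HM}.

We have $j(\bdy S) \subset K'$ and $[\pi_1 K']=[\pi_1 K]$, so from now on we assume
that $K=K'$. All homology has coefficients in $\Z/2$.

\subsection{The degree argument}

\begin{lemma}\label{LemmaCycles}
Let $p \from \wh X \to X$ be a covering, let $\wh K = p^\inv(K)$, and let
$\wh S \to S$ be the pullback of $p$ along $j$. The fundamental classes of the
compact components of $\wh S$ map to a basis of $H_2(\wh X,\wh K)$. In particular,
$j_*[S,\bdy S]$ is nonzero in $H_2(X,K)$.
\end{lemma}

\begin{proof}
There are no 3-cells, so $H_2(\wh X,\wh K)$ is the group of relative cellular
2-cycles. A 2-chain is a finite set $c$ of triangles of $\wh S$. The edges of
$\bdy\wh S$ map into $\wh K$, and contribute nothing to the relative boundary of
$c$. Every other edge of $\wh S$ is a 1-cell of $\wh X$ outside $\wh K$, and is a
side of exactly two triangles. So $c$ is a relative cycle if and only if, whenever
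it contains a triangle, it contains all triangles sharing an edge with that one.
This means that $c$ is a union of components of $\wh S$. A component has finitely
many triangles exactly when it is compact.
\end{proof}

\begin{lemma}\label{LemmaDegree}
Each $\theta \in \Stab[\pi_1 K]$ has a representative $\Theta$ such that
$\Theta(\Sigma)$ contains a finite index subgroup of $\Sigma$.
\end{lemma}

\begin{proof}
Since $X$ is aspherical, $\theta$ is represented by a homotopy equivalence
$h \from X \to X$. We first arrange that $h$ preserves $K$. By
Lemma~\ref{LemmaTree}~\pref{ItemDistinct}, $\theta$ induces a permutation $\sigma$
of the components $K_i$ of $K$, and $h|_{K_i}$ induces, up to conjugacy, an
isomorphism $\pi_1 K_i \to \pi_1 K_{\sigma(i)}$. Realize this isomorphism by a
homotopy equivalence of graphs $K_i \to K_{\sigma(i)}$. By asphericity that map is
homotopic in $X$ to $h|_{K_i}$. After extending these homotopies over $X$, we may
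assume that $h$ restricts to a homotopy equivalence $K \to K$. Then $h$ is a
homotopy equivalence of the CW pair $(X,K)$, and $h_*$ is an automorphism of
$H_2(X,K)$.

Let $\Theta$ represent $\theta$, and let $p \from \wh X \to X$ be the connected
cover belonging to $\Theta(\Sigma)$. The map $h \circ j$ lifts to a map
$f \from (S,\bdy S) \to (\wh X,\wh K)$, and
$$p_* f_* [S,\bdy S] \;=\; h_* j_* [S,\bdy S] \;\ne\; 0 .$$
Hence $H_2(\wh X,\wh K) \ne 0$, and by Lemma~\ref{LemmaCycles} the surface $\wh S$
has a compact component $S_0$. This is a finite cover of $S$, and the composition
$S_0 \to S \to X$ factors through $\wh X$. So a finite index subgroup of $\Sigma$ is
conjugate into $\Theta(\Sigma)$. Composing $\Theta$ with an inner automorphism
completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{PropMain}}

To prove \pref{ItemFixed}, apply Lemma~\ref{LemmaDegree} to $\theta^\inv$. We obtain
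a representative $\Theta$ of $\theta$ and a finite index subgroup
$\Sigma_0 \le \Sigma$ with $\Theta(\Sigma_0) \le \Sigma$. After shrinking $\Sigma_0$
we may assume that it is normal in $\Sigma$. Then for every $g \in \Sigma$,
$$\Theta(\Sigma_0) \;\le\; \Sigma \,\cap\, \Theta(g)\,\Sigma\,\Theta(g)^\inv .$$
The left side is not cyclic, so $\Theta(g) \in \Sigma$ by
Lemma~\ref{LemmaTree}~\pref{ItemCyclic}. Thus $\Theta(\Sigma) \le \Sigma$.

In the same way, $\theta^\inv$ has a representative $\Theta'$ with
$\Theta'(\Sigma) \le \Sigma$. The product $\Theta\Theta'$ is conjugation by some
$a \in \Gamma$, and
$$a\Sigma a^\inv \;=\; \Theta\Theta'(\Sigma) \;\le\; \Theta(\Sigma) \;\le\; \Sigma .$$
Lemma~\ref{LemmaTree}~\pref{ItemCyclic} gives $a \in \Sigma$. Both inclusions are
therefore equalities, which proves \pref{ItemFixed}.

We turn to \pref{ItemMCG}. Two representatives of $\theta$ preserving $\Sigma$
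differ by conjugation by an element of the normalizer of $\Sigma$, which is $\Sigma$
itself. So $\theta|_\Sigma$ is well-defined. It is multiplicative in $\theta$,
because a product of automorphisms preserving $\Sigma$ preserves $\Sigma$. Since
$\theta$ fixes $[\pi_1 K]$, the automorphism $\Theta$ permutes the elements carried
by $K$. By Lemma~\ref{LemmaTree}~\pref{ItemCarried}, $\Theta|_\Sigma$ permutes the
peripheral elements. It therefore permutes those that are not proper powers in
$\Sigma$, which are the boundary elements. Fact~\ref{FactDNB} now gives
$\theta|_\Sigma \in \MCG(S)$.

For \pref{ItemTopological}, take $h$ as in the proof of Lemma~\ref{LemmaDegree}, and
let $\Psi$ be a homeomorphism representing $\theta|_\Sigma$. The maps $h \circ j$
and $j \circ \Psi$ induce conjugate homomorphisms $\pi_1 S \to \Gamma$. They are
homotopic because $X$ is aspherical. \qed

\end{document}
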